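\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title[Symplectic leaves of Stokes matrices]
{Symplectic leaves of the space of Stokes matrices of a complex simple group}
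\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $G$ be a simply connected complex simple Lie group and $U$ a maximal
unipotent subgroup. The variety $U$ has a Poisson structure which, for
$G=SL(n,\C)$, is the bracket of Dubrovin, Ugaglia and Bondal on Stokes matrices.
Its symplectic leaves are the connected components of the intersections of $U$
with congruence classes in $G$. We determine these components in every type. An
intersection of positive dimension is irreducible, except for one explicit family
of classes in $Sp(2r,\C)$, where it has two components, and one family in $F_4$,
where it has four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be a simply connected complex simple Lie group with a Borel subgroup
$B=TU$, and let $g\mapsto g^\tp$ be the transpose map defined by a choice of
Chevalley generators. We call the orbits of the action $x\mapsto h^\tp xh$ of $G$
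on itself \emph{congruence classes}. For $G=SL(n,\C)$, the points of $U$ are the
Stokes matrices of semisimple Frobenius manifolds, and Dubrovin \cite{Du} and
Ugaglia \cite{Ug} found a Poisson structure $\pi$ on $U$. Bondal \cite{Bo}
obtained the same structure from a symplectic groupoid of triangular bilinear
forms. Boalch \cite{Boa} identified $(U,\pi)$ with a component of the fixed point
set of an involution of the dual Poisson Lie group $G^*$, and Xu \cite{Xu} studied
this construction for all semisimple groups.

These works describe the symplectic leaves only up to taking connected
components: a leaf is a component of $C\cap U$ for a congruence class $C$. To
classify the leaves one must know when $C\cap U$ is connected, and how it
decomposes when it is not. For $G^*$ itself, the corresponding problem was solved
by De Concini, Kac and Procesi \cite{DKP}, who showed that the inverse image in
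$G^*$ of a non-central conjugacy class is connected. In this paper we solve the
problem for $U$.

If $G$ is $Sp(2r,\C)$ or of type $F_4$, there is $n\in G$ with
$h^\tp=nh^{-1}n^{-1}$ for all $h\in G$, and $C\mapsto n^{-1}C$ is a bijection from
congruence classes to conjugacy classes. A nonempty intersection $C\cap U$ is
smooth of pure dimension $\dim C-\dim B$. When this number is zero, each point of
$C\cap U$ is a leaf. All other cases are covered by our main result.

\begin{theorem}\label{main}
Let $C$ be a congruence class with $C\cap U\neq\emptyset$ and $\dim C>\dim B$.
Then $C\cap U$ is irreducible, and so is a single symplectic leaf, except in the
following two cases.

1) $G=Sp(2r,\C)$, and for some $\ep=\pm1$ the elements of $n^{-1}C$ have exactly
$r$ Jordan blocks with eigenvalue $\ep$, all of odd size. Then $C\cap U$ consists
of two leaves. This case occurs if and only if $r$ is even and $r\geq4$.

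2) $G$ is of type $F_4$, and $n^{-1}C$ lies in the closure of the union of the
conjugates of $\beta^\vee(\C^\times)$, where $\beta$ is a short root. Then
$C\cap U$ consists of four leaves of dimension two. This case occurs for
infinitely many $C$.
\end{theorem}

The Poisson structure is recalled in \S\ref{sec-pi}. In \S\ref{sec-inter} we
attach to each class $C$ meeting $U$ a set $J(C)$ of simple roots. It records
which generalized principal minors become perfect squares when pulled back to $G$
by the orbit map of $C$. We show in Propositions \ref{components} and
\ref{threeJ} that

1) the components of $C\cap U$ are indexed by a quotient of the group
$\{\pm1\}^{J(C)}$;

2) $J(C)$ is empty, or consists of all simple roots, or $G$ is doubly laced and
$J(C)$ consists of the long simple roots.

\noindent
In \S\ref{sec-Z} we study the locus in $U$ where $J(C)$ is not empty. It embeds
into finitely many copies of the space of Stokes matrices of a Levi subgroup.
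The two exceptions in Theorem \ref{main} come from two copies of the space for
$SL(r,\C)$ inside the one for $Sp(2r,\C)$, and four copies of the space for
$SL(3,\C)$ inside the one for $F_4$. Theorem \ref{main} is proved in
\S\ref{sec-leaves}, where we also describe the closures of the leaves and show
that the leaves are the orbits of a group generated by $r$ explicit flows, $r$
being the rank of $G$. Some general facts are gathered in the Appendix,
\S\ref{appendix}.

Several ingredients of the proof have appeared in other settings. The relation
between triangular bases of a bilinear form and open subsets of the flag variety
is due to Bondal \cite{Bo}. Roots of generalized minors are used to count
components of leaves in \cite{DKP}, and by Kogan and Zelevinsky \cite{KZ} for
double Bruhat cells. Evens and Lu \cite{EL} showed that a torus permutes
transitively the leaves in the irreducible intersection of a conjugacy class with
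a Bruhat cell, and Proposition \ref{components} follows the same pattern with a
finite group in place of the torus. We treat only the Chevalley involution; the
analogous spaces for other involutions of $G$ are not considered.

\subsection{Notation}\label{notation}
Let $\g,\bb,\n$ be the Lie algebras of $G,B,U$, let $U_-=U^\tp$, and let $\kappa$
be the Killing form. Put $\Pi=\{1,\dots,r\}$. For $i\in\Pi$, we write $\alpha_i$,
$\omega_i$ and $e_i,f_i,h_i$ for the simple root, the fundamental weight and the
Chevalley generators, and $\phi_i:SL(2,\C)\to G$ for the corresponding
homomorphism. The transpose is the anti-automorphism which fixes $T$ pointwise and
exchanges $e_i$ and $f_i$, and $\theta(g)=(g^\tp)^{-1}$. We also use these symbols
for the induced maps of $\g$. Let $u_i:U\to\C$ be the homomorphism with
$u_i(\exp ae_j)=\delta_{ij}a$.

Let $V_i$ be the irreducible module with highest weight $\omega_i$ and highest
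weight vector $v_i$. It has a symmetric bilinear form with $(v_i,v_i)=1$ and
$(gv,v')=(v,g^\tp v')$. The generalized principal minors are
$\Delta_i(g)=(v_i,gv_i)$. They satisfy $\Delta_i(u_-tu)=t^{\omega_i}$ for
$u_-\in U_-$, $t\in T$, $u\in U$, and $U_-TU$ is the set where no $\Delta_i$
vanishes \cite{FZ}.

\section{The Poisson structure $\pi$ on $U$}\label{sec-pi}

In this section we define $\pi$ in a form suited to our purpose, and compute the
Hamiltonian vector fields of the functions $u_j$. Tangent spaces of $G$ are
identified with $\g$ by left translation.

\subsection{Definition of $\pi$}
For $u\in U$, set
\[
\sigma_u=\Ad_{u}^{-1}\circ\theta,\qquad D_u=1-\sigma_u,\qquad
\ee_u=\{X\in\g: D_uX\in\n\}.
\]
The differential at the identity of $h\mapsto h^\tp uh$ is $D_u$.

\begin{lemma}\label{transversal}
For every $u\in U$,

1) $\g=\bb\oplus\ee_u$ and $\g=D_u\g+\n$;

2) $\kappa(D_uX,Y)=-\kappa(X,D_uY)$ for $X,Y\in\ee_u$.
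\end{lemma}

\begin{proof}
Let $X=H+E\in\bb$ with $H\in\mathrm{Lie}(T)$ and $E\in\n$. Then
$\Ad_uD_uX\equiv 2H+E^\tp$ modulo $\n$, so $D_uX\in\n$ only if $X=0$. Counting
dimensions, $D_u$ induces an isomorphism $\bb\to\g/\n$, which gives 1). Since
$\sigma_u$ preserves $\kappa$,
\[
\kappa(D_uX,Y)+\kappa(X,D_uY)=\kappa(D_uX,D_uY),
\]
and the right side is zero because $\kappa$ vanishes on $\n\times\n$.
\end{proof}

By 1), $\kappa$ identifies $\ee_u\cong\g/\bb$ with $\n^*=T_u^*U$. By 2), the map
$D_u:\ee_u\to\n$ is then a skew-symmetric map $T_u^*U\to T_uU$. Let $\pi$ be the
resulting bi-vector field. It is Poisson by Proposition \ref{jacobi} in the
Appendix, and for $G=SL(n,\C)$ it is a constant multiple of the one in
\cite{Bo,Du,Ug}.

\begin{proposition}\label{leaves}
Let $C$ be a congruence class which meets $U$. Then $C\cap U$ is smooth of pure
dimension $\dim C-\dim B$, and this number is even. The connected components of
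these intersections are the symplectic leaves of $\pi$.
\end{proposition}

\begin{proof}
By Lemma \ref{transversal}, $C$ and $U$ are transversal. The tangent space of
$C\cap U$ at $u$ is $D_u\g\cap\n=D_u\ee_u$, which is the image of the
skew-symmetric map defining $\pi(u)$.
\end{proof}

\subsection{The vector fields $\xi_j$}
For $j\in\Pi$ and $a\in\C$, let $X_j(a)=ah_j+2e_j-2f_j$. The matrices
\[
X=\begin{pmatrix}a&2\\-2&-a\end{pmatrix},\qquad
A=\begin{pmatrix}1&a\\0&1\end{pmatrix}
\]
satisfy $X^\tp A+AX=0$. Hence $h=\exp sX_j(a)$ satisfies
$h^\tp\exp(ae_j)h=\exp(ae_j)$ for all $s\in\C$.

Let $\n^j\subset\n$ be the sum of the positive root spaces other than $\C e_j$.
Write $u\in U$ as $\exp(ae_j)\exp Z$ with $a=u_j(u)$ and $Z\in\n^j$, and define
\begin{equation}\label{flow}
\Phi_j^s(u)=h^\tp uh=\exp(ae_j)\exp(\Ad_h^{-1}Z),\qquad h=\exp sX_j(a).
\end{equation}
This is a holomorphic flow on $U$ which preserves each $C\cap U$. Let $\xi_j$ be
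its generator. By \eqref{flow}, $X_j(a)$ lies in $\ee_u$, and it is congruent to
$-2f_j$ modulo $\bb$. So $\xi_j$ is a nonzero constant multiple of the Hamiltonian
vector field of $u_j$.

\begin{example}\label{sl3}
Let $G=SL(3,\C)$, and let $a,b,c$ be the entries of $u\in U$ in positions $(1,2)$,
$(1,3)$, $(2,3)$. Then
\[
\xi_1a=0,\qquad \xi_1b=ab-2c,\qquad \xi_1c=2b-ac.
\]
The function $a^2+b^2+c^2-abc$ is a Casimir function. The zero-dimensional leaves
are the origin and the four points with $a,b,c\in\{\pm2\}$ and $abc=8$.
\end{example}

\begin{notation}
For $J\subset\Pi$, let $L_J$ be the standard Levi subgroup whose simple roots are
the $\alpha_i$ with $i\notin J$. Let $U_J=U\cap L_J$, and let $p_J:U\to U_J$ be
the projection. For each positive root $\beta$, fix a root vector $E_\beta$ and
put $y_\beta(u)=\kappa(E_\beta^\tp,\log u)$. The $y_\beta$ are coordinates on $U$,
and those for which $\beta$ is a root of $L_J$ are pulled back by $p_J$.
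\end{notation}

\begin{lemma}\label{triangular}
Let $I\subset\C[U]$ be a linear subspace which is stable under every $\xi_j$.
Suppose that for each $i\in J$ there is a constant $c_i$ with $u_i-c_i\in I$.
Then, for every positive root $\beta$ which is not a root of $L_J$, $I$ contains
an element $y_\beta-P_\beta$, where $P_\beta$ is a polynomial in the $y_\gamma$
with $\gamma$ of smaller height than $\beta$.
\end{lemma}

\begin{proof}
Grade $\C[U]$ by letting the degree of $y_\beta$ be the height of $\beta$, and let
$\m$ be the ideal of the identity element. Identify $\m/\m^2$ with $\n$ by
$y_\beta\mapsto E_\beta$. In the notation of \eqref{flow}, put
$z_E(u)=\kappa(E^\tp,Z)$ for $E\in\n^j$. The function $z_{E_\beta}$ is homogeneous
of the same degree as $y_\beta$, and is congruent to $y_\beta$ modulo $\m^2$.
Differentiating \eqref{flow} gives
\[
\xi_ju_j=0,\qquad
\xi_jz_E=2z_{[e_j,E]}-u_jz_{[h_j,E]}-2z_{[f_j,E]}.
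\]
Thus $\xi_j$ is the sum of derivations of degrees $1$ and $-1$. The part of
degree $1$ preserves $\m$ and induces $2\,\ad\,e_j$ on $\m/\m^2=\n$.

For $d\geq1$, take the elements of $I$ of degree at most $d$, and let
$\Lambda_d\subset\n$ be the space of classes modulo $\m^2$ of their components of
degree $d$. By the above, $[e_j,\Lambda_d]\subset\Lambda_{d+1}$ for all $j$, so
$\Lambda=\bigoplus_d\Lambda_d$ is an ideal of $\n$. It contains $e_i$ for
$i\in J$, and therefore contains $E_\beta$ whenever $\beta$ is not a root of
$L_J$. Let $d$ be the height of such a root. An element of $\m^2$ of degree $d$,
and any element of degree less than $d$, involve only coordinates of degree less
than $d$. The lemma follows.
\end{proof}

\section{Intersections of congruence classes with $U$}\label{sec-inter}

We now reduce the problem to a question about the factorization of $r$ functions
on $G$, and find the possible answers to that question.

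\subsection{The functions $q_i$}
Fix a congruence class $C$ and $x\in C$. For $i\in\Pi$, define $q_i\in\C[G]$ by
\[
q_i(h)=\Delta_i(h^\tp xh)=(hv_i,\,xhv_i).
\]
Then $q_i(htu)=t^{2\omega_i}q_i(h)$ for $t\in T$ and $u\in U$. Let
\begin{align*}
\cE&=\{h\in G: h^\tp xh\in U\},\\
\widetilde G&=\{(h,s)\in G\times(\C^\times)^r: s_i^2=q_i(h)\ \text{for all}\ i\}.
\end{align*}

\begin{lemma}\label{frames}
The map
\[
\cE\times U\times T\longrightarrow\widetilde G:\quad
(h,u,t)\longmapsto\big(hut,\,(t^{\omega_1},\dots,t^{\omega_r})\big)
\]
is an isomorphism. In particular, $C$ meets $U$ if and only if no $q_i$ is
identically zero.
\end{lemma}

\begin{proof}
The fundamental weights identify $T$ with $(\C^\times)^r$. So it is enough to see
that multiplication maps $\cE\times U$ isomorphically onto the set where all $q_i$
equal $1$. For $h$ in this set, $h^\tp xh=u_-u$ with $u_-\in U_-$ and $u\in U$
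depending regularly on $h$. If $u'\in U$, then $hu'\in\cE$ if and only if
$(u')^\tp u_-=1$, and this determines $u'$.
\end{proof}

\begin{definition}
If $C$ meets $U$, let $J(C)$ be the set of $i\in\Pi$ such that $q_i$ is a square
in $\C[G]$.
\end{definition}

A different choice of $x$ changes $q_i$ by a left translation, so $J(C)$ depends
only on $C$. By Lemma \ref{factor} in the Appendix, the $q_i$ are pairwise
coprime, and $q_i$ is non-constant and square-free for $i\notin J(C)$.

\subsection{Connected components}
Let $Z(x)=\{z\in G: z^\tp xz=x\}$. For $i\in J(C)$, write $q_i=\ell_i^2$. Since
$q_i(zh)=q_i(h)$ for $z\in Z(x)$, there is a character $\chi_i:Z(x)\to\{\pm1\}$
with $\ell_i(zh)=\chi_i(z)\ell_i(h)$. Let
\[
\chi=(\chi_i)_{i\in J(C)}:\ Z(x)\longrightarrow\{\pm1\}^{J(C)}.
\]

\begin{proposition}\label{components}
If $C$ meets $U$, the connected components of $C\cap U$ are in bijection with
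$\{\pm1\}^{J(C)}/\chi(Z(x))$. They are permuted transitively by
$T[2]=\{t\in T:t^2=1\}$, acting by conjugation.
\end{proposition}

\begin{proof}
The variety $\widetilde G$ is an \'etale cover of the open subset of $G$ on which
no $q_i$ vanishes. The $q_i$ with $i\notin J(C)$ are independent in
$\C(G)^\times$ modulo squares, so their square roots generate a field of degree
$2^{r-|J(C)|}$ over $\C(G)$. Hence the components of $\widetilde G$ are the fibers
of the surjective map
\[
(s_i/\ell_i(h))_{i\in J(C)}:\ \widetilde G\longrightarrow\{\pm1\}^{J(C)}.
\]
By Lemma \ref{frames}, the components of $\cE$ are the fibers of
$(\ell_i)_{i\in J(C)}:\cE\to\{\pm1\}^{J(C)}$. The map $h\mapsto h^\tp xh$ makes
$\cE$ a principal $Z(x)$-bundle over $C\cap U$, which proves the first statement.
The group $T[2]$ acts on $\cE$ by right translation, and
$\ell_i(ht)=t^{\omega_i}\ell_i(h)$. This proves the second.
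\end{proof}

\subsection{The set $J(C)$}
For $i\in\Pi$, put $v_i'=f_iv_i$. Then $v_i,v_i'$ is an orthonormal basis of a
$B$-stable plane in $V_i$. For $y\in G$, let
\[
\Gamma(y)=\begin{pmatrix}\Gamma_{11}&\Gamma_{12}\\
\Gamma_{21}&\Gamma_{22}\end{pmatrix}
=\begin{pmatrix}(v_i,yv_i)&(v_i,yv_i')\\(v_i',yv_i)&(v_i',yv_i')\end{pmatrix}.
\]
The group $B$ acts on the second exterior power of the plane by the character
$2\omega_i-\alpha_i=-\sum_{j\neq i}\alpha_i(h_j)\omega_j$. Evaluating on $U_-TU$,
we get the identity
$\det\Gamma=\prod_{j\neq i}\Delta_j^{-\alpha_i(h_j)}$ of \cite{FZ}.

From now on, evaluate $\Gamma$ at $y=h^\tp xh$ and regard its entries as functions
of $h\in G$. Set
\[
\delta_i=(\Gamma_{12}+\Gamma_{21})^2-4\Gamma_{11}\Gamma_{22}.
\]
The identity above becomes
\begin{equation}\label{identity}
\delta_i+4\prod_{j\neq i}q_j^{-\alpha_i(h_j)}=(\Gamma_{12}-\Gamma_{21})^2.
\end{equation}

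\begin{lemma}\label{square}
1) The function $q_i$ is a square if and only if $\delta_i=0$.

2) If $C$ meets $U$, then $i\in J(C)$ if and only if $u_i^2=4$ on $C\cap U$.
\end{lemma}

\begin{proof}
1) If $g\in SL(2,\C)$ has first column $(a,b)$, then $q_i(h\phi_i(g))$ is a
quadratic form in $(a,b)$ with discriminant $\delta_i(h)$. If $q_i=\ell_i^2$, then
$\ell_i(h)=(w,hv_i)$ for some $w\in V_i$ by Lemma \ref{factor}. The quadratic form
is then the square of a linear form, so $\delta_i=0$.

Conversely, suppose that $\delta_i=0$ and that $q_i$ is not a square. By Lemma
\ref{factor}, $q_i$ is non-constant and square-free. Let $\g$ act on $\C[G]$ by
left invariant vector fields. We have $q_i=\Gamma_{11}$ and
$f_iq_i=\Gamma_{12}+\Gamma_{21}$. Thus $q_i$ divides $(f_iq_i)^2$, and hence
divides $f_iq_i$. Moreover, $\bb\, q_i\subset\C q_i$, and $f_jq_i=0$ for
$j\neq i$. So the ideal generated by $q_i$ is stable under $\g$. Its zero set is
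then a nonempty proper subset of $G$ stable under all right translations, which is
impossible.

2) For $u\in U$, the matrix $\Gamma(u)$ is upper triangular with diagonal entries
$1$ and with $\Gamma_{12}=u_i(u)$. Hence $\delta_i(h)=u_i(h^\tp xh)^2-4$ for
$h\in\cE$. The function $\delta_i$ is an eigenfunction for right translation by
$B$, and $\cE B$ is dense in $G$ by Lemma \ref{frames}. So 2) follows from 1).
\end{proof}

\begin{proposition}\label{threeJ}
Assume that $C$ meets $U$. Then $J(C)=\emptyset$, or $J(C)=\Pi$, or $G$ is of type
$B_r$, $C_r$ or $F_4$ and $J(C)$ is the set of indices of the long simple roots.
\end{proposition}

\begin{proof}
Let $i\in J(C)$. By Lemma \ref{square} and \eqref{identity},
$\prod_{j\neq i}q_j^{-\alpha_i(h_j)}$ is a square. Since the $q_j$ are nonzero and
pairwise coprime, $j\in J(C)$ whenever $\alpha_i(h_j)$ is odd. For adjacent nodes
$i$ and $j$, this integer is odd unless they are joined by a double bond and
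$\alpha_i$ is the longer root. The Dynkin diagram is connected, and so is its
subdiagram of long roots.
\end{proof}

\section{The subvarieties $\cZ_J^\ep$}\label{sec-Z}

By Proposition \ref{components}, $C\cap U$ is connected when $J(C)$ is empty. This
section is devoted to the remaining classes.

\subsection{An embedding into $U_J$}
For $J\subset\Pi$, let $\cZ_J$ be the union of the intersections $C\cap U$ with
$J\subset J(C)$. It is closed in $U$, since the condition $\delta_i=0$ is a closed
condition on $x$. By Lemma \ref{square}, it is the disjoint union of the closed
subvarieties
\[
\cZ_J^\ep=\{u\in\cZ_J: u_i(u)=2\ep_i\ \text{for all}\ i\in J\},\qquad
\ep\in\{\pm1\}^J.
\]

\begin{proposition}\label{embedding}
The map $p_J:\cZ_J^\ep\to U_J$ is a closed embedding.
\end{proposition}

\begin{proof}
The flows $\Phi_j^s$ preserve $\cZ_J$, and so they preserve its open and closed
subset $\cZ_J^\ep$. The ideal $I$ of $\cZ_J^\ep$ is therefore stable under every
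$\xi_j$, and it contains $u_i-2\ep_i$ for $i\in J$. By Lemma \ref{triangular} and
induction on the height, every $y_\beta$ is congruent modulo $I$ to a polynomial
in the $y_\gamma$ with $\gamma$ a root of $L_J$. Thus $\C[U_J]\to\C[U]/I$ is onto.
\end{proof}

\begin{corollary}\label{finite}
Assume that $C$ meets $U$, that $\dim C>\dim B$, and that $J(C)\neq\emptyset$.
Then $G$ is of type $C_r$ with $r\geq3$ or of type $F_4$, and $J(C)$ is the set of
indices of the long simple roots.
\end{corollary}

\begin{proof}
Let $J=J(C)$. By Proposition \ref{leaves}, $\dim(C\cap U)\geq2$, so
$\dim U_J\geq2$ by Proposition \ref{embedding}. This excludes $J=\Pi$. It also
excludes the set of long simple roots in type $B_r$, including $B_2=C_2$. Now
apply Proposition \ref{threeJ}.
\end{proof}

\subsection{The group $Sp(2r,\C)$}
Let $G$ be the group of $2r\times2r$ matrices $h$ with $h^\tp\Omega h=\Omega$,
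where $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$h^\tp$ is the matrix transpose. We take $n=\Omega$. Let $B$ be the stabilizer of
the isotropic flag given by the first $r$ basis vectors, and let $e_r$ be the
matrix unit in position $(r,2r)$. Then $\Delta_i$ is the leading principal minor
of size $i$, and $\alpha_r$ is the only long simple root. For $J=\{r\}$, the map
$p_J$ takes the upper left $r\times r$ block, and $U_J$ is the group of upper
unitriangular $r\times r$ matrices.

For $S\in U_J$ and $\ep=\pm1$, put $S^{-\tp}=(S^\tp)^{-1}$ and
\[
u(S,\ep)=\begin{pmatrix}S&\ep(1+SS^{-\tp})\\0&S^{-\tp}\end{pmatrix}.
\]
This matrix lies in $U$ because $S^{-1}+S^{-\tp}$ is symmetric, and
$u_r(u(S,\ep))=2\ep$.

\begin{proposition}\label{sp}
Let $C$ be a congruence class which meets $U$. Let $x\in C$ and $g=\Omega^{-1}x$.

1) $\cZ_{\{r\}}^\ep=\{u(S,\ep):S\in U_{\{r\}}\}$.

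2) $r\in J(C)$ if and only if $\dim\ker(g-\ep)=r$ for some $\ep=\pm1$.

3) In that case, $\chi_r$ is trivial if and only if all Jordan blocks of $g$ with
eigenvalue $\ep$ have odd size.
\end{proposition}

\begin{proof}
Suppose that $K=\ker(g-\ep)$ has dimension $r$. The bilinear form with matrix
$x-\ep\Omega=\Omega(g-\ep)$ has $K$ as both its left and its right radical, so it
induces a nondegenerate form on $\C^{2r}/K$. The first $r$ columns of $h\in G$
span a Lagrangian subspace, so $q_r(h)$ is their Gram determinant for this form.
Hence $q_r=\ell_r^2$, where, up to a constant, $\ell_r(h)$ is the determinant of
the images of these columns in $\C^{2r}/K$. In particular, $r\in J(C)$.

The matrix
\begin{equation}\label{rank}
u(S,\ep)-\ep\Omega=\begin{pmatrix}S&\ep SS^{-\tp}\\ \ep&S^{-\tp}\end{pmatrix}
\end{equation}
has rank $r$. By what we have just shown, $u(S,\ep)\in\cZ_{\{r\}}^\ep$. These
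points already map onto $U_{\{r\}}$, so Proposition \ref{embedding} gives 1). The
remaining implication in 2) follows from 1) and \eqref{rank}.

The group $Z(x)$ is the centralizer of $g$, and
$\chi_r(z)=\det(z|_{\C^{2r}/K})=\det(z|_K)^{-1}$. For $m\geq1$, let
\[
M_m=\big(K\cap\mathrm{Im}(g-\ep)^{m-1}\big)\big/
\big(K\cap\mathrm{Im}(g-\ep)^{m}\big).
\]
Its dimension is the number of Jordan blocks of size $m$ with eigenvalue $\ep$. By
the description of centralizers in symplectic groups \cite[Chapter IV]{SS}, the
image of $Z(x)$ in $\prod_mGL(M_m)$ is
$\prod_{m\ \mathrm{odd}}Sp(M_m)\times\prod_{m\ \mathrm{even}}O(M_m)$. This
proves 3).
\end{proof}

\subsection{The group $F_4$}
Let $G$ be of type $F_4$, with $\alpha_1,\alpha_2$ long and $V_1=\g$, and let
$J=\{1,2\}$. Then $U_J\cong\C^3$. Let $\beta$ be a short root, and let
$\cS\subset G$ be the closure of the union of the conjugates of
$\beta^\vee(\C^\times)$.

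\begin{lemma}\label{f4class}
Let $\lambda^2\neq0,1$, and let $C_\lambda$ be the congruence class of
$x=n\beta^\vee(\lambda)$. Then $C_\lambda$ meets $U$, $\dim(C_\lambda\cap U)=2$,
and $J(C_\lambda)=J$.
\end{lemma}

\begin{proof}
Put $g=\beta^\vee(\lambda)$, and let $H\in\g$ be the coroot of $\beta$. The
eigenvalues of $\ad\,H$ are $0,\pm1,\pm2$. So the centralizer $M$ of $g$ is that
of $H$, a Levi subgroup of type $B_3$, and $\dim C_\lambda=30=\dim B+2$. On
$V_1=\g$, the form $(v,xv')$ is a nonzero multiple of $\kappa(v,\Ad_gv')$.

Let $\mathcal O=Gv_1$ be the orbit of long root vectors. The quadratic forms on
$\g$ restrict to $\mathcal O$ as the irreducible module with highest weight
$2\omega_1$. By Lemma \ref{invariants} in the Appendix, this module has a
one-dimensional space of $M$-invariants. Hence, for $e\in\mathcal O$,
\[
\kappa(e,\Ad_ge)=c\,\kappa(H,e)^2
\]
with a constant $c$. Choose a long root $\gamma$ with $\gamma(H)=2$ and a standard
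triple $e_\gamma,h_\gamma,f_\gamma$, and take $e=h_\gamma+e_\gamma-f_\gamma$. The
left side is then a nonzero multiple of $2-\lambda^2-\lambda^{-2}$, so $c\neq0$.
Thus $q_1$ is a nonzero square.

By Lemma \ref{square} and \eqref{identity} for $i=1$, $q_2(h)$ is a nonzero
multiple of the square of
\[
\kappa\big(hv_1,\,(\Ad_g-\Ad_g^{-1})hv_1'\big).
\]
The vectors $hv_1\wedge hv_1'$ span the summand $V_2$ of
$\wedge^2\g=\g\oplus V_2$. If $q_2$ were zero, $\Ad_g-\Ad_g^{-1}$ would therefore
lie in $\ad\,\g$. Being $M$-invariant, it would be a multiple of $\ad\,H$. This
would give $\lambda^2-\lambda^{-2}=2(\lambda-\lambda^{-1})$, which is false for
$\lambda^2\neq1$. So $q_2$ is a nonzero square.

For $j=3,4$, let $W_j\subset V_j$ be the $L_J$-submodule generated by $v_j$. It is
$B$-stable of dimension $3$, and each of its nonzero vectors has the form $hv_j$
with $h\in L_J$. The sum of its weights is a combination of $\omega_1$ and
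$\omega_2$. Evaluating on $U_-TU$, we see that the determinant of the form
$(w,yw')$ on $W_j$ is a monomial in $\Delta_1(y)$ and $\Delta_2(y)$. Choose
$y\in C_\lambda$ at which these two minors are nonzero. The form is then
nondegenerate on a space of odd dimension, so it is not alternating. Hence
$q_j\neq0$.

By Lemma \ref{frames}, $C_\lambda$ meets $U$, and by Proposition \ref{leaves} the
intersection has dimension $2$. Corollary \ref{finite} gives $J(C_\lambda)=J$.
\end{proof}

\begin{proposition}\label{f4}
Let $C$ be a congruence class which meets $U$.

1) $p_J:\cZ_J^\ep\to U_J$ is an isomorphism for each $\ep\in\{\pm1\}^2$.

2) $J\subset J(C)$ if and only if $n^{-1}C\subset\cS$.

3) If $J(C)=J$, then $C\cap U$ has four connected components.
\end{proposition}

\begin{proof}
Conjugation by $t\in T[2]$ multiplies $u_i$ by $t^{\alpha_i}$. In type $F_4$ the
simple roots form a basis of the weight lattice, so $T[2]$ permutes the four
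varieties $\cZ_J^\ep$ transitively. Hence, if $J(C)=J$, then $C\cap U$ meets each
of them. By Proposition \ref{components} it has at most four components, and 3)
follows.

By Lemma \ref{f4class}, each $\cZ_J^\ep$ contains infinitely many disjoint
surfaces $C_\lambda\cap\cZ_J^\ep$. The closure of their union has dimension at
least $3$. By Proposition \ref{embedding}, this closure is $\cZ_J^\ep$ and it is
isomorphic to $U_J\cong\C^3$. This proves 1), and shows that
$n^{-1}\cZ_J\subset\cS$. Conversely, the closed condition $\delta_1=\delta_2=0$
holds for all $x$ in the classes $C_\lambda$, hence for all $x\in n\cS$. Together
with Lemma \ref{square}, this proves 2).
\end{proof}

\section{Symplectic leaves of $\pi$}\label{sec-leaves}

\subsection{Proof of Theorem \ref{main}}
Let $C$ meet $U$, with $\dim C>\dim B$. Since $C\cap U$ is smooth, its connected
components are irreducible. If $J(C)=\emptyset$, there is only one by Proposition
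\ref{components}. By Corollary \ref{finite}, there are two other possibilities.

In the first, $G=Sp(2r,\C)$ with $r\geq3$ and $J(C)=\{r\}$. By Proposition
\ref{sp}, this happens exactly when the elements of $n^{-1}C$ have $r$ Jordan
blocks with eigenvalue $\ep$ for some sign $\ep$. By Propositions
\ref{components} and \ref{sp}, $C\cap U$ has two components if all these blocks
have odd size, and one component otherwise. A generalized eigenspace for $\ep$ has
even dimension, so two components can occur only for even $r$.

Conversely, let $r\geq4$ be even, and choose $S$ with $\det(S-S^\tp)\neq0$ and
with $\xi_1$ nonzero at $u(S,\ep)$. Both conditions hold for general $S$, the
second by the formulas of Example \ref{sl3} for the upper left $3\times3$ block.
The kernel of \eqref{rank} consists of the vectors $(a,-\ep S^\tp a)$ with
$a\in\C^r$, and the restriction of $\Omega$ to it has matrix $\ep(S-S^\tp)$. This
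restriction is nondegenerate, so all Jordan blocks of $\Omega^{-1}u(S,\ep)$ with
eigenvalue $\ep$ have size one. The class of $u(S,\ep)$ is therefore as in case 1).

In the second, $G$ is of type $F_4$ and $J(C)=\{1,2\}$. By Proposition \ref{f4},
this happens exactly when $n^{-1}C\subset\cS$, and then $C\cap U$ has four
components. Their dimension is even, positive and at most $3$, so it is $2$.
Lemma \ref{f4class} provides infinitely many such classes. \qed

\subsection{Closures and flows}

\begin{corollary}
If $C$ is as in Theorem \ref{main} and is not in case 1) or 2), then
$\overline C\cap U$ is irreducible and is the closure of the leaf $C\cap U$.
\end{corollary}

\begin{proof}
By Lemma \ref{transversal}, the map $G\times U\to G$, $(h,u)\mapsto h^\tp uh$, is
smooth, hence open. Taking inverse images under it commutes with taking closures,
so $\overline{C\cap U}=\overline C\cap U$.
\end{proof}

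\begin{corollary}
The symplectic leaves of $\pi$ are the orbits of the group generated by the maps
$\Phi_j^s$, for $j\in\Pi$ and $s\in\C$. In particular, if $C$ is as in Theorem
\ref{main} and is not in case 1) or 2), any two points of $C\cap U$ are joined by
finitely many congruences of the form \eqref{flow}.
\end{corollary}

\begin{proof}
Apply Lemma \ref{triangular} with $J=\Pi$ to the span of the functions
$\xi_{j_1}\cdots\xi_{j_k}u_i$, $k\geq0$. It shows that they generate $\C[U]$, so
their Hamiltonian vector fields span the tangent spaces of the leaves. These
vector fields lie in the Lie algebra generated by the $\xi_j$. By the
Chow--Rashevskii theorem, the flows of the $\xi_j$ generate a group which is
transitive on each leaf.
\end{proof}

\subsection{The group $SL(n,\C)$}
For Stokes matrices in the usual sense, the result can be stated in terms of the
monodromy $S^{-\tp}S$.

\begin{corollary}
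Let $S$ be an upper unitriangular $n\times n$ matrix, and let $\mathcal M(S)$ be
the set of upper unitriangular $S'$ such that $(S')^{-\tp}S'$ is similar to
$S^{-\tp}S$.

1) If $S+S^\tp$ has rank one, then $\mathcal M(S)$ consists of $2^{n-1}$ points.

2) Suppose that $S+S^\tp$ has rank at least two. If $z^\tp Sz=S$ for some matrix
$z$ of determinant $-1$, as is always the case for odd $n$, then $\mathcal M(S)$
is a single symplectic leaf. Otherwise it consists of two leaves, which are
exchanged by conjugation by $\mathrm{diag}(-1,1,\dots,1)$.
\end{corollary}

\begin{proof}
Two invertible complex matrices $S$ and $S'$ are congruent under $GL(n,\C)$ if and
only if $S^{-\tp}S$ and $(S')^{-\tp}S'$ are similar \cite{HS}. So $\mathcal M(S)$
is the intersection of $U$ with a $GL(n,\C)$-congruence class.

The matrices with $S+S^\tp$ of rank one are those with $S_{ij}=2\ep_i\ep_j$ for
$i<j$, where $\ep_i=\pm1$. They are all conjugate by diagonal sign matrices, and
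1) follows. In case 2), the quadratic form $v^\tp Sv$ is not a square, so
$J(C)=\emptyset$ for each $SL(n,\C)$-class $C$ meeting $\mathcal M(S)$, by
Proposition \ref{threeJ}. Each such $C\cap U$ is a single leaf by Proposition
\ref{components}. A congruence between two points of $U$ has determinant $\pm1$.
So there is one such class if $S$ is fixed by a matrix of determinant $-1$, and
there are two otherwise.
\end{proof}

\section{Appendix}\label{appendix}

\subsection{The Jacobi identity}

\begin{proposition}\label{jacobi}
The bi-vector field $\pi$ on $U$ is Poisson.
\end{proposition}

\begin{proof}
Let $\widehat G=G\rtimes\langle\theta\rangle$. The Cartan--Dirac structure on
$\widehat G$ is integrable with respect to the Cartan $3$-form of $\kappa$ (see
\cite{ABM}). At the point $\theta u$, it consists of the pairs
\[
\big(X-\sigma_uX,\ \tfrac12\kappa(X+\sigma_uX,\,\cdot\,)\big),\qquad X\in\g.
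\]
By Lemma \ref{transversal}, the coset $\theta U$ is transversal to the conjugacy
classes, so this structure pulls back to a Dirac structure on $\theta U\cong U$.
The $3$-form pulls back to zero, because $\kappa$ vanishes on $\n\times\n$. For
the same reason, the pullback consists of the pairs
$(D_uX,\kappa(X,\cdot)|_\n)$ with $X\in\ee_u$. It is thus the graph of $\pi$, and
a bi-vector field whose graph is a Dirac structure is Poisson.
\end{proof}

\subsection{Eigenfunctions of $B$}
We say that $p\in\C[G]$ has \emph{weight} $\mu$ if $p(htu)=t^\mu p(h)$ for all
$h\in G$, $t\in T$ and $u\in U$.

\begin{lemma}\label{factor}
Let $q$ be a nonzero function of weight $2\omega_i$. Then either $q$ is
irreducible, or it is the product of two irreducible functions of the form
$h\mapsto(w,hv_i)$ with $w\in V_i$. In particular, $q$ is either a square or
square-free, and it is coprime to every nonzero function of weight $2\omega_j$
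with $j\neq i$.
\end{lemma}

\begin{proof}
Since $G$ is simply connected, $\C[G]$ is a unique factorization domain whose
units are the constants \cite{Po}. The connected group $B$ fixes each irreducible
factor of $q$ up to a scalar, so each factor has a weight. By the Peter--Weyl
theorem, the weight of a non-constant function is dominant and nonzero, and the
functions of weight $\omega_i$ are those displayed. The only way to write
$2\omega_i$ as a sum of two or more nonzero dominant weights is
$\omega_i+\omega_i$.
\end{proof}

\subsection{Some modules for $F_4$}
Let $G$ be of type $F_4$, and write $V(\mu)$ for the irreducible module with
highest weight $\mu$. We use the decompositions \cite[Table 5]{OV}
\begin{gather*}
\wedge^2\g=\g\oplus V_2,\qquad
S^2\g=\C\oplus V(2\omega_4)\oplus V(2\omega_1),\\
S^2V_4=\C\oplus V_4\oplus V(2\omega_4).
\end{gather*}

\begin{lemma}\label{invariants}
If $M$ is the centralizer of the coroot $H$ of a short root, then
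$\dim V(2\omega_1)^M=1$.
\end{lemma}

\begin{proof}
Denote irreducible $M$-modules by their dimensions, with the eigenvalue of $H$ as
a subscript. From the root system,
\begin{align*}
\g&=1_0\oplus21_0\oplus8_1\oplus8_{-1}\oplus7_2\oplus7_{-2},\\
V_4&=1_0\oplus7_0\oplus8_1\oplus8_{-1}\oplus1_2\oplus1_{-2}.
\end{align*}
Thus $(S^2\g)^M$ and $(S^2V_4)^M$ both have dimension $4$, and $V_4^M$ has
dimension $1$. It follows that $\dim V(2\omega_4)^M=4-1-1=2$, and that
$\dim V(2\omega_1)^M=4-1-2=1$.
\end{proof}

\end{document}
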